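\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Bounded cohomology and volume]{Bounded cohomology of volume-preserving diffeomorphism groups in high dimensions}
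\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group of volume-preserving diffeomorphisms of a manifold of finite volume and dimension $n \geq 4$ is never boundedly acyclic. Its bounded cohomology, and that of its identity component, contains the continuous bounded cohomology of $\SL_n(\R)$. This applies in particular to balls and spheres, whose diffeomorphism groups are boundedly acyclic when no volume is to be preserved.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Matsumoto and Morita (\cite{MM}) proved that the group of compactly supported homeomorphisms of $\R^n$ is \emph{boundedly acyclic}: its bounded cohomology with real coefficients vanishes in all positive degrees. The same is now known for the compactly supported diffeomorphisms of $\R^n$ (\cite{MN}), for all diffeomorphisms of $\R^n$ (\cite{FMN}), and for the orientation-preserving diffeomorphisms of $S^n$ with $n \geq 4$ (\cite{Zhou}). These results rest on moving the support of a subgroup off itself infinitely often, which a finite invariant volume forbids.

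For surfaces, imposing an invariant volume does change the answer. The groups of area-preserving diffeomorphisms of the disc and of closed surfaces have infinite-dimensional second bounded cohomology (\cite{BG,GG}). In higher dimensions, non-zero bounded classes have been obtained from the fundamental group of the manifold (\cite{BM,Nitsche}). This source is not available for a ball or a sphere, and to our knowledge it has remained open whether their volume-preserving diffeomorphism groups are boundedly acyclic in dimensions above two. We settle this for all manifolds of finite volume and dimension at least four.

\begin{definition}
Manifolds are smooth, non-empty and without boundary; a compact manifold with boundary is to be replaced by its interior. For a volume form $\omega$ on $M$, let $\Diff(M,\omega)$ be the group of diffeomorphisms preserving $\omega$, let $\Diff_c(M,\omega)$ be the subgroup of those with compact support, and let $\Diff_0(M,\omega)$ be the subgroup of those joined to the identity by a compactly supported volume-preserving isotopy. All these groups are considered as discrete groups, and all cohomology has real coefficients.
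\end{definition}

Our classes come from the derivative. Let $M$ have dimension $n$ and finite volume. A \emph{frame} at $x \in M$ is a linear isomorphism $\R^n \to T_xM$ preserving volume forms. Let $c : \SL_n(\R)^{k+1} \to \R$ be bounded, continuous and invariant under left translation. It can be evaluated on frames $e_0,\dots,e_k$ at a common point, as $c(e^{-1}e_0,\dots,e^{-1}e_k)$ for any frame $e$ there. Choose a Borel field of frames $\xi$ on $M$, write $g\xi$ for its image under $g \in \Diff(M,\omega)$, and set
\begin{equation}\label{eq:R}
R(c)(g_0,\dots,g_k) = \int_M c\big((g_0\xi)(x),\dots,(g_k\xi)(x)\big)\,\omega .
\end{equation}
This is a bounded invariant cochain, and $R$ commutes with coboundaries. Two choices of $\xi$ give chain homotopic maps, by the usual prism formula under the integral sign. We therefore obtain a map
\[
R : H^*_{cb}(\SL_n(\R)) \lra H^*_b(\Diff(M,\omega))
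\]
from continuous bounded cohomology. This construction is not new. For the Euler class in dimension two it goes back to Ruelle (\cite{Ruelle}) and Barge--Ghys (\cite{BG}). Reznikov (\cite{Reznikov}) studied its counterpart in ordinary cohomology in all dimensions, and detected classes on the torus using the action of $\SL_n(\Z)$. The difficulty is to detect anything on a manifold where no such action is at hand.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ have finite volume and dimension $n \geq 4$. Then
\[
R : H^k_{cb}(\SL_n(\R)) \lra H^k_b(\Diff_0(M,\omega))
\]
is injective for every $k$, and it sends classes of positive seminorm to classes of positive seminorm.
\end{theorem}

\subsection{Cup products}

The map $R$ is not multiplicative, and products of its values give further classes. Write $H^*_c$ for continuous cohomology.

\begin{theorem}\label{thm:products}
Let $(M,\omega)$ be as in Theorem~\ref{thm:main}, and let $S \subset H^{>0}_{cb}(\SL_n(\R))$ be a graded subspace which maps injectively to $H^*_c(\SL_n(\R))$. Then $R$ extends to an injective homomorphism from the free graded-commutative algebra on $S$ to $H^*_b(\Diff_0(M,\omega))$.
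\end{theorem}

Two classes in $H^*_c(\SL_n(\R))$ which are known to be bounded are the volume class of the symmetric space and, for even $n$, the Euler class. They give the following.

\begin{corollary}\label{cor:main}
If $(M,\omega)$ has finite volume and dimension $n \geq 4$, then no group between $\Diff_0(M,\omega)$ and $\Diff(M,\omega)$ is boundedly acyclic. Each has non-zero bounded cohomology in degree $\tfrac{n(n+1)}{2}-1$ and, if $n$ is even, in every degree divisible by $n$.
\end{corollary}

For example, the volume-preserving diffeomorphisms of $S^4$ have bounded cohomology in degrees $4j$ and $4j+9$ for all $j \geq 0$, and those of $S^5$ in degree $14$.

\subsection{Extending classes from a ball}

We shall deduce these theorems from a general extension result. The support of a diffeomorphism is the closure of the set of points which it moves, and
\[
d(f,g) = \vol(\supp(f^{-1}g))
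\]
is a bi-invariant metric on $\Diff(M,\omega)$. Every connected $M$ contains an open set of full measure which is diffeomorphic to $\R^n$, for example the complement of a cut locus of a complete Riemannian metric.

\begin{theorem}\label{thm:extension}
Let $(M,\omega)$ have finite volume and dimension $n \geq 4$, and let $U \subset M$ be an open set of full measure diffeomorphic to $\R^n$. Then the restriction map
\[
\res : H^*_b(\Diff(M,\omega)) \lra H^*_b(\Diff_c(U,\omega))
\]
has a multiplicative section $E$. Moreover $E(\res(y)) = y$ whenever $y$ is represented by a bounded cocycle which is continuous for $d$.
\end{theorem}

The cocycles \eqref{eq:R} are continuous for $d$. Applied to an open cube in the torus, Theorem~\ref{thm:extension} therefore allows $\SL_n(\Z)$ to detect classes of the cube without acting on it.

\begin{definition}\label{defn:thin}
For a group $G$ with a bi-invariant metric, let $N(G)$ be the group of sequences $(g_i)$ in $G$ which converge to $1$, where two sequences are identified if they agree for all large $i$.
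\end{definition}

Let $Q = (0,1)^n$, with the Euclidean volume form. The main step in our argument is the following.

\begin{theorem}\label{thm:thin}
For $n \geq 4$ the group $N(\Diff_c(Q,\vol))$ is boundedly acyclic.
\end{theorem}

A set of small volume need not be displaceable by volume-preserving diffeomorphisms, because it may enclose chambers which fill almost all of $Q$. We deal with this by letting the group act on a semisimplicial set of arcs which tether the chambers to the boundary. Subgroups of the stabilisers then have displaceable supports. The use of generic relations for such resolutions is due to Monod and Nariman (\cite{MN}), and resolving a holed ball by thickened arcs is close to Zhou's method for spheres (\cite{Zhou}).

\begin{remark}
We do not settle the case $n=3$. The hypothesis $n \geq 4$ is needed only in Lemma~\ref{lem:tethers}, where it is used to unknot arcs.
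\end{remark}

\section{Techniques}\label{sec:techniques}

This section contains the facts about bounded cohomology which we shall need. Its goal is the criterion of Proposition~\ref{prop:criterion}.

\subsection{Recollections}

We write $C^k_b(G) = \ell^\infty(G^{k+1})^G$ for the homogeneous bounded cochains of a discrete group $G$, and use the following results.

\begin{enumerate}[(B1)]
\item Restriction to a normal subgroup with amenable quotient is injective on bounded cohomology and preserves seminorms (\cite[Section 8.6]{MonodBook}).
\item Restriction from the continuous bounded cohomology of a connected Lie group to the bounded cohomology of a lattice is injective and preserves seminorms (\cite[Section 8.6]{MonodBook}).
\item If $\pi : H \to D$ is surjective with boundedly acyclic kernel, then $\pi^* : H^*_b(D) \to H^*_b(H)$ is bijective (\cite{MR}).
\item For any group $P$, the wreath product $P \wr \Z = (\bigoplus_\Z P) \rtimes \Z$ is boundedly acyclic (\cite{MonodLamp}).
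\end{enumerate}

In (B3) the inverse of $\pi^*$ is bounded for the seminorms in each degree. Indeed, the map $(c,b) \mapsto \pi^*c + \delta b$, from pairs of a $k$-cocycle on $D$ and a $(k-1)$-cochain on $H$ to $k$-cocycles on $H$, is a bounded surjection of Banach spaces, and the open mapping theorem applies. It also follows from (B3) that a finite product of boundedly acyclic groups is boundedly acyclic.

\subsection{Commuting conjugates}

\begin{lemma}\label{lem:local}\mbox{}
\begin{enumerate}[(i)]
\item Let $c \in C^k_b(G)$ be a cocycle with $k \geq 1$. If its restriction to each finitely generated subgroup has a primitive of norm at most $K$, then so does $c$.
\item If every countable subset of $G$ lies in a boundedly acyclic subgroup, then $G$ is boundedly acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
An invariant cochain is freely determined by its values on tuples beginning with $1$, so the ball of radius $K$ in $C^{k-1}_b(G)$ may be identified with the compact space $[-K,K]^{G^{k-1}}$. For each finitely generated $F \leq G$, the cochains in this ball whose coboundary agrees with $c$ on $F^{k+1}$ form a non-empty closed subset. These subsets have the finite intersection property, which proves (i).

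For (ii), let $c$ be a bounded cocycle of positive degree. If the hypothesis of (i) failed for every $K \in \bN$, on a subgroup $F_K$ say, then $c$ would have no bounded primitive on any subgroup containing the countable set $\bigcup_K F_K$.
\end{proof}

A group $G$ has \emph{commuting $\Z$-conjugates} if for every finitely generated $F \leq G$ there is a $t \in G$ such that $F$ commutes with $t^jFt^{-j}$ for all $j \geq 1$. Such groups are boundedly acyclic by \cite{CFLM}. We need a uniform version, which we derive from (B4).

\begin{lemma}\label{lem:conjugates}
There are constants $K_k$, $k \geq 1$, such that if $G$ has commuting $\Z$-conjugates then every cocycle $c \in C^k_b(G)$ has a primitive of norm at most $K_k\|c\|$.
\end{lemma}

\begin{proof}
Let $P$ be the direct sum of one finitely generated group from each isomorphism class. By (B4) and the open mapping theorem there are such constants $K_k$ for the group $P \wr \Z$. They also serve for $F \wr \Z$ whenever $F$ is finitely generated, as this is a retract of $P \wr \Z$. For a finitely generated $F \leq G$, an element $t$ as above extends the inclusion to a homomorphism $F \wr \Z \to G$. Pulling $c$ back along it, taking a primitive and restricting to $F$, we obtain a primitive of $c|_F$ of norm at most $K_k\|c\|$. Now apply Lemma~\ref{lem:local}(i).
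\end{proof}

\subsection{Generic relations}

Following \cite{MN}, call a symmetric relation $\perp$ on a set $X$ \emph{generic} if for each finite $Y \subset X$ there is an $x \in X$ with $x \perp y$ for all $y \in Y$. Let $X_p$ be the set of tuples $(x_0,\dots,x_p)$ with $x_j \perp x_l$ whenever $j \neq l$. These form a semisimplicial set. If $\perp$ is generic, there is an ultrafilter $\mathcal{V}$ on $X$ containing all the sets $\{x \mid x \perp y\}$, and
\begin{equation}\label{eq:contraction}
(hf)(x_0,\dots,x_{p-1}) = \lim_{x \to \mathcal{V}} f(x,x_0,\dots,x_{p-1})
\end{equation}
is a contraction of norm at most one of the complex $0 \to \R \to \ell^\infty(X_0) \to \ell^\infty(X_1) \to \cdots$. The relation $\neq$ on $\bN$ is generic, and we write $I_\bullet$ for its semisimplicial set. The following is a variant of a criterion from \cite{MN}.

\begin{proposition}\label{prop:criterion}
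Let $G$ act on a set $X$, preserving a symmetric relation $\perp$. Suppose that
\begin{enumerate}[(i)]
\item the relation $\perp$ is generic,
\item the semisimplicial set $X_\bullet/G$ is isomorphic to $I_\bullet$, and
\item the stabiliser of each element of each $X_p$ has commuting $\Z$-conjugates.
\end{enumerate}
Then $G$ is boundedly acyclic.
\end{proposition}

\begin{proof}
Consider the first quadrant double complex $A^{p,q} = \ell^\infty(X_p \times G^{q+1})^G$. For fixed $q$, setting $g_0 = 1$ identifies $A^{\bullet,q}$ with $\ell^\infty(X_\bullet \times G^q)$. By \eqref{eq:contraction} its cohomology is $C^q_b(G)$, concentrated in degree $p=0$. So the total complex has cohomology $H^*_b(G)$.

For fixed $p$, the complex $A^{p,\bullet}$ is the $\ell^\infty$-product of the complexes $\ell^\infty(G^{\bullet+1})^{G_x}$, where $x$ runs through representatives of $X_p/G$. Choose a $G_x$-equivariant map $r : G \to G_x$. A cocycle $f$ of degree $q \geq 1$ in the factor indexed by $x$ differs from $r^*(f|_{G_x})$ by the coboundary of a prism cochain of norm at most $q\|f\|$. By Lemma~\ref{lem:conjugates} it therefore has a primitive of norm at most $(K_q+q)\|f\|$. As this bound does not depend on $x$, the cohomology of $A^{p,\bullet}$ is $\ell^\infty(X_p/G)$, concentrated in degree $q=0$. Hence $H^*_b(G)$ is the cohomology of $\ell^\infty(I_\bullet)$, which vanishes in positive degrees by \eqref{eq:contraction}.
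\end{proof}

\section{Topology}\label{sec:topology}

From now on $n \geq 4$. We call a diffeomorphism \emph{null-isotopic} if it is joined to the identity by a compactly supported isotopy, which is not required to preserve volume.

\subsection{Correcting volumes}

\begin{lemma}\label{lem:moser}
Let $\omega$ be a volume form on a manifold $W$.
\begin{enumerate}[(i)]
\item Suppose that $W$ is connected, and that $\omega'$ is a volume form inducing the same orientation, equal to $\omega$ outside a compact set, with $\int_W(\omega-\omega') = 0$. Then $h^*\omega = \omega'$ for a null-isotopic diffeomorphism $h$.
\item Let $A \subset W$ be closed with connected complement, and let $f$ be a null-isotopic diffeomorphism of $W$ which preserves $\omega$ near $A$. Then some null-isotopic element of $\Diff_c(W,\omega)$ agrees with $f$ near $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Moser's argument (\cite{Moser}), applied to a compactly supported primitive of $\omega-\omega'$. In (ii), the form $f^*\omega-\omega$ has compact support in $W \setminus A$ and integral zero. So (i) gives a null-isotopic diffeomorphism $h$ of $W \setminus A$ with $h^*f^*\omega = \omega$, and we take $fh$.
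\end{proof}

\begin{lemma}\label{lem:dense}
If $(M,\omega)$ contains $(Q,\vol)$ as an open subset of full measure, then $\Diff_c(Q,\vol)$ is dense in $\Diff(M,\omega)$ for the metric $d$.
\end{lemma}

\begin{proof}
Let $f \in \Diff(M,\omega)$ and $\varepsilon>0$. The open set $Q \cap f^{-1}(Q)$ has volume one, so by Vitali's covering theorem it contains a finite disjoint union $A$ of closed round balls with $\vol(A) > 1-\varepsilon$. The map $f$ embeds slightly larger balls in $Q$, preserving orientation. By the disc theorem (\cite[Chapter 8]{Hirsch}) there is a null-isotopic diffeomorphism of $Q$ agreeing with $f$ near $A$. As $Q \setminus A$ is connected, Lemma~\ref{lem:moser}(ii) gives $g \in \Diff_c(Q,\vol)$ agreeing with $f$ near $A$, and then $d(f,g)<\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:displace}
Let $(V',\omega)$ be connected and of finite volume, and let $V \subset V'$ be an open subset diffeomorphic to $Y \times \R$, where $Y$ is connected and non-compact. Let $m \geq 1$ satisfy $(m+1)\vol(V) < \vol(V')$. Then for each compact $C \subset V$ there is a null-isotopic $t \in \Diff_c(V',\omega)$ such that $C, t(C),\dots,t^m(C)$ are pairwise disjoint.
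\end{lemma}

\begin{proof}
Identify $V$ with $Y \times \R$, and enlarge $C$ to a compact set $C_0 = Y_0 \times [-a,a]$ with $a>0$. By cutting off translation by $3a$ we find a null-isotopic diffeomorphism $u$ of $V$ such that, for $0 \leq j \leq m$, the set $C_j = u^j(C_0)$ is the translate of $C_0$ by $3aj$. These sets are pairwise disjoint.

Let $A$ be the union of some of them. Then $V \setminus A$ is connected: each of its points can be moved in the $\R$-direction to a slice $Y \times \{z\}$ which misses $A$, and all such slices meet a line $\{y\} \times \R$ with $y \notin Y_0$. Since $V'$ is connected, every component of $V' \setminus A$ meets $V \setminus A$. So $V' \setminus A$ is connected too.

Choose a volume form $\omega'$ on $V'$ such that
\begin{enumerate}[(a)]
\item $(u^j)^*\omega' = \omega$ near $C_0$ for $0 \leq j \leq m$,
\item $\omega' = \omega$ outside a compact set, and
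\item $\omega'$ and $\omega$ have the same total volume.
\end{enumerate}
This is possible because (a) prescribes a volume of at most $(m+1)\vol(V)<\vol(V')$, while the volume prescribed by (b) is as small as we like if the compact set is large.

By (a), $u$ preserves $\omega'$ near $C_0 \cup \dots \cup C_{m-1}$. By Lemma~\ref{lem:moser}(ii) it agrees near this set with a null-isotopic $u' \in \Diff_c(V',\omega')$. Lemma~\ref{lem:moser}(i) gives a null-isotopic diffeomorphism $h$ of $V' \setminus C_0$ with $h^*\omega = \omega'$. Then $t = hu'h^{-1}$ preserves $\omega$, and the sets $t^j(C_0) = h(C_j)$ are pairwise disjoint.
\end{proof}

\subsection{Tethers}

\begin{definition}
A \emph{packing} is a finite non-empty set $\cB$ of disjoint closed round balls in $Q$. For $r \in [\tfrac12,1]$ let $rB$ be the ball concentric with $B$ and of $r$ times its radius, and set
\[
W(r) = Q \setminus \bigcup_{B \in \cB} rB .
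\]
\end{definition}

Let $g$ be a diffeomorphism with compact support in $W(r)$, and let $B \in \cB$. Along a path in $\overline{Q}$ from the centre of $B$ to $\partial Q$, the derivative of $g$ is a loop in $\GL_n^+(\R)$ based at the identity. We call its class in $\pi_1(\GL_n^+(\R)) = \Z/2$ the \emph{twist} of $g$ at $B$. Any two such paths are homotopic through such paths, so the twist is well defined. It is a homomorphism by the chain rule, and it vanishes on null-isotopic diffeomorphisms of $W(r)$. Let
\[
G(r) \leq \Diff_c(W(r),\vol)
\]
be the subgroup on which all twists vanish.

For each packing we choose pairwise disjoint smoothly embedded arcs $a(B,s) \subset \overline{Q}$, indexed by $B \in \cB$ and $s \in \bN$, as follows. The arc $a(B,s)$ begins on the boundary of $\tfrac12B$, leaves $B$ radially, and afterwards meets no ball of $\cB$. It meets $\partial Q$ only at its other end, transversely and in the interior of a face. Such arcs may be chosen one after another by general position. We write
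\[
\alpha^s = Q \cap \bigcup_{B \in \cB} a(B,s)
\]
and call this the system of \emph{tethers} with label $s$.

\begin{lemma}\label{lem:tethers}
Let $r \in [\tfrac12,1]$, let $s_0,\dots,s_p \in \bN$, and let $g_0,\dots,g_p \in G(r)$.
\begin{enumerate}[(i)]
\item If $s$ is different from all the $s_j$, then there is a $g \in G(r)$ such that $g(\alpha^s)$ is disjoint from all the $g_j(\alpha^{s_j})$.
\item If the $s_j$ are distinct and the sets $g_j(\alpha^{s_j})$ are pairwise disjoint, then there is a $g \in G(r)$ which agrees with $g_j$ near $\alpha^{s_j}$ for every $j$.
\item If the $s_j$ are distinct, then $W(r) \setminus (\alpha^{s_0} \cup \dots \cup \alpha^{s_p})$ is diffeomorphic to $Y \times \R$, where $Y$ is the complement of a finite set in $\R^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The intersection of $\alpha^s$ with $g_j(\alpha^{s_j})$ lies in the support of $g_j$, so is a compact subset of $W(r)$. Choose finitely many divergence-free vector fields, compactly supported in $W(r)$, which span the tangent space at each point of these intersections. Composing their flows gives a finite-dimensional family in $G(r)$. As $n>2$, Sard's theorem shows that almost every member of this family close to the identity moves $\alpha^s$ off the $g_j(\alpha^{s_j})$.

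(ii) We use induction on $p$, the case $p=0$ being trivial. Composing with the inverse of a solution for $g_0,\dots,g_{p-1}$, we may suppose that these elements are the identity. Write
\[
W = W(r) \setminus (\alpha^{s_0} \cup \dots \cup \alpha^{s_{p-1}}), \qquad \alpha = \alpha^{s_p} \cap W .
\]
The manifold $W(r)$ is simply-connected, and we have removed from it a closed submanifold of codimension $n-1 \geq 3$, so $W$ is simply-connected. The inclusion and $g_p$ are two proper embeddings $\alpha \to W$ which agree outside a compact set, so they are homotopic by a compactly supported homotopy. As $n \geq 4$, general position turns this into an isotopy. By isotopy extension there is a null-isotopic diffeomorphism $f_1$ of $W$ which agrees with $g_p$ on $\alpha$.

The diffeomorphism $f_1^{-1}g_p$ fixes $\alpha$ pointwise, and along each arc of $\alpha$ its normal derivative is a loop in $\GL_{n-1}^+(\R)$. The image of this loop in $\pi_1(\GL_n^+(\R))$ is the twist of $f_1^{-1}g_p$ at the corresponding ball, which is zero. Since $\pi_1(\GL_{n-1}^+(\R)) \to \pi_1(\GL_n^+(\R))$ is injective for $n \geq 4$, the loop is nullhomotopic. Uniqueness of tubular neighbourhoods now gives a null-isotopic diffeomorphism $f_2$ of $W$ which agrees with $f_1^{-1}g_p$ near $\alpha$.

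Thus $f_1f_2$ agrees with $g_p$ near $\alpha$, and in particular preserves volume there. As $W \setminus \alpha$ is connected, Lemma~\ref{lem:moser}(ii) gives a null-isotopic $g \in \Diff_c(W,\vol)$ which agrees with $g_p$ near $\alpha$. It lies in $G(r)$ and is the identity near $\alpha^{s_j}$ for $j<p$. Near $\alpha^{s_p} \setminus \alpha$ both $g$ and $g_p$ are the identity.

(iii) We may round the corners of $\overline{Q}$ and thicken the arcs without changing the diffeomorphism type of the complement. The union of $rB$ with a thickening of $a(B,s_0)$ is a disc meeting $\partial Q$ in a disc of one dimension less, and removing these sets from $\overline{Q}$ leaves a disc again. The remaining arcs are disjoint neatly embedded arcs in this disc. As $n \geq 4$, they are isotopic to parallel chords, if their ends are allowed to move in the boundary. The complement of parallel chords in the open disc has the stated form.
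\end{proof}

\section{A semisimplicial resolution}\label{sec:resolution}

In this section we prove Theorem~\ref{thm:thin}. Write $N = N(\Diff_c(Q,\vol))$. Any condition on the terms of a sequence is only required to hold for large $i$.

Let $(\cB_i)$ be a sequence of packings whose total volumes $b_i$ tend to $1$, and write $W_i(r)$, $G_i(r)$ and $\alpha_i^s$ for the objects associated to $\cB_i$. We have
\begin{equation}\label{eq:volume}
\vol(W_i(r)) = 1-r^nb_i .
\end{equation}

\begin{definition}
Let $N_1$ consist of the classes of those sequences $(g_i)$ in $\Diff_c(Q,\vol)$ for which there is a sequence $r_i \to 1$ in $[\tfrac12,1]$ with $\supp(g_i) \subset W_i(r_i)$. Let $N_0$ consist of those for which we can moreover arrange that $g_i \in G_i(r_i)$.
\end{definition}

By taking minima, one sequence $(r_i)$ can be made to serve for any finite set of elements. So these are groups, and $N_0 \leq N_1 \leq N$ by \eqref{eq:volume}.

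\begin{proposition}\label{prop:N0}
The groups $N_0$ and $N_1$ are boundedly acyclic.
\end{proposition}

\begin{proof}
The twists define a homomorphism from $N_1$ to an abelian group, with kernel $N_0$. By (B1) it is therefore enough to consider $N_0$.

For $s \in \bN$ let $P_s \leq N_0$ be the subgroup of those $(g_i)$ such that $g_i$ is the identity near $\alpha_i^s$, and set
\[
X = \coprod_{s \in \bN} N_0/P_s .
\]
Declare $(g_i)P_s \perp (g_i')P_{s'}$ if $s \neq s'$ and $g_i(\alpha_i^s)$ is disjoint from $g_i'(\alpha_i^{s'})$. This relation is well defined, symmetric and $N_0$-invariant. We verify the hypotheses of Proposition~\ref{prop:criterion}.

Given finitely many elements of $X$, choose a common sequence $(r_i)$ for their representatives and a new label $s$, and apply Lemma~\ref{lem:tethers}(i) for each large $i$. This shows that $\perp$ is generic.

Recording labels defines a semisimplicial map $X_\bullet/N_0 \to I_\bullet$. For distinct $s_0,\dots,s_p$ the tuple of identity cosets $(P_{s_0},\dots,P_{s_p})$ lies in $X_p$. By Lemma~\ref{lem:tethers}(ii) every element of $X_p$ with these labels is in its orbit. So this map is an isomorphism.

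It remains to show that $P = P_{s_0} \cap \dots \cap P_{s_p}$ has commuting $\Z$-conjugates. Write
\[
V_i(r) = W_i(r) \setminus (\alpha_i^{s_0} \cup \dots \cup \alpha_i^{s_p}),
\]
which is connected and has the same volume as $W_i(r)$. Let $F \leq P$ be finitely generated. There are $r_i \to 1$ and compact sets $C_i \subset V_i(r_i)$ which contain the supports of the $i$th terms of its generators. The numbers $\varepsilon_i = \vol(V_i(r_i))$ are positive and tend to zero. By \eqref{eq:volume} there are, for large $i$, numbers $r_i' \in [\tfrac12,r_i]$ with
\[
\vol(V_i(r_i')) = \sqrt{\varepsilon_i},
\]
and $r_i' \to 1$. Put $m_i = \lfloor \varepsilon_i^{-1/2} \rfloor - 2$, so that $(m_i+1)\varepsilon_i < \sqrt{\varepsilon_i}$ and $m_i \to \infty$. By Lemmas~\ref{lem:tethers}(iii) and~\ref{lem:displace} there is a null-isotopic $t_i \in \Diff_c(V_i(r_i'),\vol)$ such that $t_i^j(C_i)$ is disjoint from $C_i$ for $1 \leq j \leq m_i$. The sequence $t = (t_i)$ lies in $P$. For each fixed $j \geq 1$ we have $j \leq m_i$ for large $i$, so $F$ commutes with $t^jFt^{-j}$.
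\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $g^{(1)},g^{(2)},\dots$ be countably many elements of $N$, and choose representing sequences. If $l_i$ tends to infinity slowly enough, then the compact sets
\[
Z_i = \bigcup_{l \leq l_i} \supp(g^{(l)}_i)
\]
have volume tending to zero. By Vitali's covering theorem there are packings $\cB_i$, disjoint from $Z_i$, whose total volumes tend to $1$. The associated group $N_1$ contains every $g^{(l)}$, and is boundedly acyclic by Proposition~\ref{prop:N0}. The theorem follows from Lemma~\ref{lem:local}(ii).
\end{proof}

\section{Limits of cochains}\label{sec:limits}

\subsection{Extension from a dense subgroup}

\begin{proposition}\label{prop:extension}
Let $D$ be a group with a bi-invariant metric, and let $G \leq D$ be a dense subgroup such that $N(G)$ is boundedly acyclic. Then there is a ring homomorphism
\[
E : H^*_b(G) \lra H^*_b(D)
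\]
between the bounded cohomology rings of the underlying discrete groups, bounded in each degree, such that $\res \circ E = \mathrm{id}$. If $c$ is a continuous bounded cocycle on $D$, then $E(\res[c]) = [c]$.
\end{proposition}

\begin{proof}
Let $H$ be the group of sequences in $G$ which converge in $D$, where again two sequences are identified if they agree for large $i$. Taking limits is a homomorphism $\pi : H \to D$, which is surjective by density and has kernel $N(G)$. By (B3), $\pi^*$ is an isomorphism with bounded inverse.

Fix a non-principal ultrafilter $\mathcal{U}$ on $\bN$, and define $L : C^*_b(G) \to C^*_b(H)$ by
\[
(Lf)(h_0,\dots,h_k) = \lim_{i \to \mathcal{U}} f(h_{0,i},\dots,h_{k,i}).
\]
This is a chain map of norm at most one which preserves cup products. Set $E = (\pi^*)^{-1} \circ L$ on cohomology. The inclusion $\iota : G \to H$ of constant sequences satisfies $\iota^*L = \mathrm{id}$, and $\pi\iota$ is the inclusion of $G$ in $D$. Hence $\res \circ E = \iota^*L = \mathrm{id}$. If $c$ is continuous then $L(c|_G) = \pi^*c$, which proves the last claim.
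\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Rescale $\omega$ to have total volume one. By a theorem of Greene and Shiohama (\cite{GS}), two volume forms on $\R^n$ with the same finite total volume differ by a diffeomorphism, so we may identify $(U,\omega)$ with $(Q,\vol)$. Proposition~\ref{prop:extension} now applies, by Lemma~\ref{lem:dense} and Theorem~\ref{thm:thin}.
\end{proof}

\subsection{Detecting classes}

Let $(M,\omega)$ have finite volume, and let $m \geq 1$. Write
\[
G = \Diff_c(Q,\vol), \qquad G_0 = \Diff_0(Q,\vol), \qquad \Lambda = \SL_n(\Z).
\]
A volume form is locally Euclidean, so $M$ contains $m$ disjoint open sets each isomorphic to a Euclidean cube of some volume $v>0$. Conjugating by homotheties gives an embedding $G^m \to \Diff_c(M,\omega)$, which carries $G_0^m$ into $\Diff_0(M,\omega)$.

\begin{lemma}\label{lem:component}
The restriction $H^*_b(G^m) \to H^*_b(G_0^m)$ is injective and preserves seminorms.
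\end{lemma}

\begin{proof}
Conjugation by a path of embeddings $Q \to Q$ of the form $x \mapsto \lambda x+b$ joins any element of $G$, through elements of $G$, to one supported in a prescribed small cube. So any two classes in $G/G_0$ have representatives with disjoint supports. Thus $G/G_0$ is abelian and (B1) applies.
\end{proof}

\begin{lemma}\label{lem:detect}
There is a ring homomorphism $\rho : H^*_b(G^m) \to H^*_b(\Lambda^m)$, bounded in each degree, such that
\begin{equation}\label{eq:detect}
\rho\big(R(x)|_{G^m}\big) = v\sum_{j=1}^m \pr_j^*(x|_\Lambda)
\end{equation}
for every $x \in H^{>0}_{cb}(\SL_n(\R))$.
\end{lemma}

\begin{proof}
Consider $Q$ as an open subset of full measure in the torus $T = \R^n/\Z^n$. The group $D = \Diff(T,\vol)$ contains both $G$ and $\Lambda$. Give $D^m$ the sum of the metrics $d$. The subgroup $G^m$ is dense by Lemma~\ref{lem:dense}, and $N(G^m) = N(G)^m$ is boundedly acyclic by Theorem~\ref{thm:thin}. Let $\rho$ be the map $E : H^*_b(G^m) \to H^*_b(D^m)$ of Proposition~\ref{prop:extension}, followed by restriction to $\Lambda^m$.

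Represent $x$ by an alternating cocycle $c$ of degree $k \geq 1$, and let $R_T(c)$ be the cocycle \eqref{eq:R} on $D$ formed with the constant frame $\xi$. The fields $g\xi$ and $g'\xi$ agree outside a set of volume $d(g,g')$, so
\[
|R_T(c)(g_0,\dots,g_k) - R_T(c)(g_0',\dots,g_k')| \leq 2\|c\|\sum_{l=0}^k d(g_l,g_l'),
\]
and $R_T(c)$ is continuous. For $A \in \Lambda$ the field $A\xi$ is constant with value $A$, so $R_T(c)|_\Lambda = c|_\Lambda$.

On $M$, use a field of frames which is the coordinate frame on each of the $m$ cubes. On elements of $G^m$ the integrand in \eqref{eq:R} vanishes outside the cubes, since $c$ is alternating. Conjugation by a homothety does not change derivatives, so $R(c)|_{G^m}$ is the restriction of the continuous cocycle $v\sum_j \pr_j^*R_T(c)$ on $D^m$. Formula \eqref{eq:detect} follows from the last claim of Proposition~\ref{prop:extension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
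In degree zero, $R$ is multiplication by $\vol(M)$. Let $x$ have positive degree, and take $m=1$. If $R(x)$ vanishes on $\Diff_0(M,\omega)$, then it vanishes on $G_0$, and so on $G$ by Lemma~\ref{lem:component}. Then $x|_\Lambda = 0$ by \eqref{eq:detect}. As $\Lambda$ is a lattice in $\SL_n(\R)$, (B2) gives $x=0$. Since $\rho$ is bounded, the same steps show that $x$ has seminorm zero if $R(x)$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Suppose that a non-zero element $w$ of the free graded-commutative algebra on $S$ is sent to zero. Let $m \geq 1$ be the greatest word length occurring in $w$, and let $w_m$ be its part of that length. By Lemmas~\ref{lem:component} and~\ref{lem:detect}, substituting $v\sum_j\pr_j^*x$ for each $x \in S$ in $w$ gives a class in $H^*_{cb}(\SL_n(\R)^m)$ which vanishes on $\Lambda^m$. By (B2) it is zero, and hence so is its image in
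\[
H^*_c(\SL_n(\R)^m) \cong H^*_c(\SL_n(\R))^{\otimes m}.
\]
(This K\"unneth formula follows from van Est's description of both sides by invariant forms on symmetric spaces.) Words of length less than $m$ do not contribute to the summand $H^{>0}_c(\SL_n(\R))^{\otimes m}$, so the component of our class in that summand is $v^m$ times the graded symmetrisation of $w_m$. As $S$ injects into $H^{>0}_c(\SL_n(\R))$ this is not zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The symmetric space $\SL_n(\R)/\mathrm{SO}(n)$ has dimension $\tfrac{n(n+1)}2-1$. By Lafont and Schmidt (\cite{LS}), its quotient by a torsion-free cocompact lattice $\Gamma$ has positive simplicial volume. Equivalently, the volume class of $\Gamma$ is bounded. Averaging over $\SL_n(\R)/\Gamma$ gives a class in $H^*_{cb}(\SL_n(\R))$ which maps to the non-zero volume class in continuous cohomology. For even $n$, the Euler class is a non-zero element of $H^n_c(\SL_n(\R))$ which also lifts to continuous bounded cohomology (see \cite{BucherMonod}).

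Apply Theorem~\ref{thm:products} to the span of these lifts. The resulting classes are defined on $\Diff(M,\omega)$ and are non-zero on $\Diff_0(M,\omega)$, so they are non-zero on every group in between.
\end{proof}

\end{document}
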